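\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}^{n}}
\newcommand{\CC}{\mathbb{C}^{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quadratic discrepancy on the Heisenberg group]{A short proof of the quadratic discrepancy\\ estimate on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Monguzzi and Monti proved that the quadratic discrepancy of $N$ points in the Heisenberg group $\mathbb H^n$, with respect to an upper Ahlfors regular probability measure and to the left translates and dilates of a cylinder, is at least of order $N^{1-1/(Q-2)}$, where $Q=2n+2$.

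We give a short, self-contained proof that uses only the Euclidean Fourier transform. It requires no representation theory, no special functions and no heat kernel estimates.
\end{abstract}
\maketitle

\section{Introduction}

A finite set of points cannot imitate a diffuse measure arbitrarily well, and discrepancy theory makes this statement quantitative. One fixes a family of test sets, compares the number of points in each set with the number predicted by the measure, and asks how small the error can be in mean square. The basic result of this kind is Roth's lower bound for axis-parallel boxes \cite{Roth}. For balls of variable radius in the $d$-dimensional torus, the Fourier methods of Beck \cite{Beck} and Montgomery \cite{Montgomery} show that the mean square error of $N$ points is at least of order $N^{1-1/d}$. See \cite{BeckChen,Matousek} for accounts of the subject.

Related estimates are known for upper Ahlfors regular measures in Euclidean space \cite{BCT} and for two-point homogeneous spaces \cite{Skriganov}. The problem on the Heisenberg group was introduced by Brandolini, Monguzzi and Monti \cite{BMM}, and the purpose of this note is to give a short proof of their theorem. We first recall its setting.

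We write $\HH=\CC\times\RR$, with Lebesgue measure and with the product
\[
(z,t)\circ(w,s)=\Big(z+w,\;t+s+\tfrac12\im(z\cdot\overline w)\Big).
\]
Thus $(z,t)^{-1}=(-z,-t)$. The homogeneous dimension is $Q=2n+2$, the Kor\'anyi norm is $\|(z,t)\|=(|z|^4+t^2)^{1/4}$, and the Heisenberg balls are the sets $\mathfrak B_r(p)=\{q:\|p^{-1}\circ q\|<r\}$. The test sets are the left translates of the cylinders
\[
B_\rho=\{(z,t)\in\HH:|z|\leqslant\rho,\ |t|\leqslant\rho^2\}.
\]
Given a Borel probability measure $\mu$ and points $p_1,\dots,p_N\in\HH$, not necessarily distinct, put
\[
\sigma=\sum_{j=1}^N\delta_{p_j}-N\mu,
\qquad
D_N(z,t;\rho)=\sigma\big((z,t)\circ B_\rho\big).
\]

\begin{thm}\label{thm:main}
Suppose that $\mu(\mathfrak B_r(p))\leqslant c\,r^Q$ for all $p\in\HH$ and $r>0$. Then, for every $N\geqslant1$ and every choice of $p_1,\dots,p_N$,
\[
\int_{1/2}^{1}\int_{\HH}|D_N(z,t;\rho)|^2\,dz\,dt\,d\rho
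\;\geqslant\; C\,(1+c)^{-\frac1{Q-2}}\,N^{1-\frac1{Q-2}},
\]
where $C>0$ depends only on $n$.
\end{thm}

This contains \cite[Theorem 2]{BMM}, where $\rho$ ranges over $(0,1)$ and $N$ is large. The exponent is the same, and we do not address whether it is sharp.

The proof in \cite{BMM} diagonalizes convolution with $\chi_{B_\rho}$ by the group Fourier transform. It estimates the eigenvalues through uniform asymptotics for Laguerre functions, and then uses upper and lower bounds for the heat kernel. We never diagonalize. Instead we take the ordinary Fourier transform of $D_N$ in $t$ and in $\rho^2$, with dual variables $\lambda$ and $\tau$. Two points whose horizontal coordinates differ by $h\in\CC$ then interact through a plane wave of frequency $(2\tau+i\lambda/2)h$, and the term $i\lambda/2$ is the only effect of non-commutativity on this frequency. For small $h$ we arrange that the amplitude of the wave is radial, so that only $|2\tau+i\lambda/2|$ matters. The dependence on $\lambda$ can then be cancelled by adjusting $\tau$, and Fourier inversion in $\CC$ produces a nonnegative kernel.

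Several ingredients come from earlier work. Keeping only the diagonal terms of a nonnegative kernel is the argument of Cassels \cite{Cassels} and Montgomery \cite{Montgomery}. From \cite{BMM} we take the restriction to $|\lambda|\leqslant1$ and the use of a kernel concentrated on a thin vertical tube; Section~\ref{sec:below} is a shortened form of the corresponding step there. The passage to midpoint coordinates in Lemma~\ref{lem:S} is the usual one for the Fourier--Wigner transform \cite{Folland}, and Lemma~\ref{lem:waves} is a variant of the classical decomposition into plane waves \cite{John}. Proofs of discrepancy bounds that avoid special functions were given for half-spaces by Alexander \cite{Alexander} and by Chazelle, Matou\v sek and Sharir \cite{CMS}, and for spherical caps by Bilyk and Brauchart \cite{BB}, by different methods.

In Section~\ref{sec:kernel} we define the kernel. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two estimates for its energy, which are proved in Sections~\ref{sec:below} and~\ref{sec:above}.

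Throughout, $X\lesssim Y$ and $X=O(Y)$ mean that $|X|\leqslant CY$, with $C$ depending only on $n$ and on three cutoff functions that are fixed once and for all in the next section. All changes in the order of integration are justified by absolute convergence, since $\sigma$ has total variation at most $2N$.

\section{The kernel $K_\eps$}\label{sec:kernel}

The Fourier transform on $\CC=\RR^{2n}$ is
\[
\widehat f(\xi)=\int_{\CC}f(\zeta)\,e^{-i\re(\zeta\cdot\overline\xi)}\,d\zeta .
\]
Fix three nonnegative, smooth, compactly supported functions:
\begin{itemize}
\item $\phi$ on $\RR$, supported in $[\frac14,1]$ and equal to $1$ on $[\frac13,\frac23]$;
\item $a$ on $\RR$, supported in $[\frac9{10},\frac{11}{10}]$, with $a(1)>0$;
\item $\psi$ on $\CC$, supported in the unit ball, with $\psi(0)=1$.
\end{itemize}
For $h,\zeta\in\CC$ let
\[
A_h(\zeta)=\phi\big(|\zeta-\tfrac h2|^2\big)\,\phi\big(|\zeta+\tfrac h2|^2\big)\,a\big(2|\zeta|^2+\tfrac12|h|^2\big).
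\]

\begin{lem}\label{lem:A}
For all $h,\xi\in\CC$ we have $|\widehat{A_h}(\xi)|\lesssim(1+|\xi|)^{-2n-1}$. If $|h|\leqslant\frac1{10}$, then
\[
A_h(\zeta)=a\big(2|\zeta|^2+\tfrac12|h|^2\big),
\]
so that $A_h$ is radial. In this case $A_h$ is supported in $\frac12\leqslant|\zeta|\leqslant1$.
\end{lem}

\begin{proof}
The function $(h,\zeta)\mapsto A_h(\zeta)$ is smooth and compactly supported, so the first claim follows by integration by parts. If $|h|\leqslant\frac1{10}$ and the factor $a$ does not vanish, then $|\zeta|^2+\frac14|h|^2\in[0.45,0.55]$. Hence $\frac12\leqslant|\zeta|\leqslant1$, and
\[
|\zeta\pm\tfrac h2|^2=|\zeta|^2+\tfrac14|h|^2\pm\re(\zeta\cdot\overline h)\in[0.35,0.65].
\]
Both factors $\phi$ are therefore equal to $1$.
\end{proof}

For $0<\eps\leqslant1$ define
\[
k_\eps(h)=\int_{\CC}A_h(\zeta)\,\psi\Big(\frac{|h|\zeta}{\eps}\Big)\,d\zeta
\quad\text{if }|h|\leqslant\tfrac1{10},
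\qquad
k_\eps(h)=0\quad\text{otherwise.}
\]
Our kernel on $\HH$ is the product of $k_\eps$ with the Fej\'er kernel:
\begin{equation}\label{eq:K}
K_\eps(h,t)=k_\eps(h)\int_{-1}^1(1-|\lambda|)\,e^{i\lambda t}\,d\lambda
=k_\eps(h)\Big(\frac{\sin(t/2)}{t/2}\Big)^2 .
\end{equation}
By Lemma~\ref{lem:A}, $k_\eps$ is nonnegative, bounded and radial, and it vanishes for $|h|>2\eps$. Moreover $k_\eps(0)=\int a(2|\zeta|^2)\,d\zeta$. Thus
\begin{equation}\label{eq:Kprop}
0\leqslant K_\eps(h,t)\lesssim\frac{\chi_{[0,2\eps]}(|h|)}{1+t^2},
\qquad K_\eps(p^{-1})=K_\eps(p),
\qquad K_\eps(0,0)\gtrsim1 .
\end{equation}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compare the quadratic discrepancy with the energy of $\sigma$:
\begin{equation}\label{eq:DE}
\mathcal D=\int_{1/2}^{1}\int_{\HH}|D_N(z,t;\rho)|^2\,dz\,dt\,d\rho,
\qquad
\mathcal E=\iint K_\eps(q^{-1}\circ p)\,d\sigma(p)\,d\sigma(q).
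\end{equation}
The next two sections show that, for all $0<\eps\leqslant1$,
\begin{align}
\mathcal E&\geqslant C_1N-C_2\,c\,\eps^{2n}N^2,\label{eq:below}\\
\mathcal E&\leqslant C_2\,\eps^{-1}\mathcal D+C_2\,\eps^{2n}N^2,\label{eq:above}
\end{align}
with constants $0<C_1\leqslant C_2$ that depend only on $n$. Choose $\eps$ so that $C_2(1+c)\eps^{2n}N=C_1/2$. Then $\eps\leqslant1$, and the two estimates give
\[
\mathcal D\geqslant\frac{C_1}{2C_2}\,\eps N\gtrsim(1+c)^{-\frac1{2n}}N^{1-\frac1{2n}}.
\]
Since $2n=Q-2$, this is the assertion.
\end{proof}

\section{Estimate from below of the term $\mathcal E$ in \eqref{eq:DE}}\label{sec:below}

Expand $\sigma$ in the definition of $\mathcal E$. Since $K_\eps$ is nonnegative and symmetric, we may discard the off-diagonal pairs of points and the term that is quadratic in $\mu$. This leaves
\[
\mathcal E\geqslant NK_\eps(0,0)-2N\sum_{j=1}^N\int K_\eps(p_j^{-1}\circ p)\,d\mu(p).
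\]
The tube $|h|\leqslant2\eps$ is covered by the sets
\[
\{(h,t):|h|\leqslant2\eps,\ |t-m\eps^2|\leqslant\eps^2\}\subseteq\mathfrak B_{3\eps}(0,m\eps^2),\qquad m\in\mathbb Z,
\]
and by \eqref{eq:Kprop} we have $K_\eps\lesssim(1+m^2\eps^4)^{-1}$ on the $m$-th set. Left translates of balls are balls, so
\[
\int K_\eps(p_j^{-1}\circ p)\,d\mu(p)\lesssim\sum_{m\in\mathbb Z}\frac{c\,\eps^Q}{1+m^2\eps^4}\lesssim c\,\eps^{Q-2}=c\,\eps^{2n}.
\]
This proves \eqref{eq:below}.

\begin{rem}
The regularity of $\mu$ is used nowhere else. If instead $\mu(\mathfrak B_r(p))\leqslant c\,r^\alpha$ for some $2<\alpha\leqslant Q$, the last bound becomes $c\,\eps^{\alpha-2}$. Since $\eps^{2n}\leqslant\eps^{\alpha-2}$, Theorem~\ref{thm:main} then holds with $\alpha$ in place of $Q$ and with $C$ depending on $n$ and $\alpha$.
\end{rem}

\section{Estimate from above of the term $\mathcal E$ in \eqref{eq:DE}}\label{sec:above}

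\subsection{From cylinders to plane waves}

For $z\in\CC$, $p=(w,s)\in\HH$ and $\lambda,\tau\in\RR$, set
\[
e_\lambda(z,p)=e^{i\lambda\left(s-\frac12\im(z\cdot\overline w)\right)},
\qquad
H(z,\tau,\lambda)=\int\phi\big(|z-w|^2\big)\,e^{i\tau|z-w|^2}\,e_\lambda(z,p)\,d\sigma(p).
\]

\begin{lem}\label{lem:H}
We have
\[
\int_{-1}^1\int_{\RR}\int_{\CC}\frac{|H(z,\tau,\lambda)|^2}{1+\tau^2}\,dz\,d\tau\,d\lambda\lesssim\mathcal D .
\]
\end{lem}

\begin{proof}
The point $(w,s)$ lies in $(z,t)\circ B_{\sqrt u}$ exactly when $|z-w|^2\leqslant u$ and $|t-s+\frac12\im(z\cdot\overline w)|\leqslant u$. Therefore
\[
\int_{\RR}D_N(z,t;\sqrt u)\,e^{i\lambda t}\,dt=\frac{2\sin(\lambda u)}{\lambda}\,G(z,u,\lambda),
\qquad
G(z,u,\lambda)=\int_{|z-w|^2\leqslant u}e_\lambda(z,p)\,d\sigma(p).
\]
The factor in front of $G$ is at least $\frac13$ when $|\lambda|\leqslant1$ and $\frac14\leqslant u\leqslant1$. Plancherel's theorem in $t$ and the substitution $u=\rho^2$ give
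\begin{equation}\label{eq:G}
\int_{-1}^1\int_{1/4}^1\int_{\CC}|G(z,u,\lambda)|^2\,dz\,du\,d\lambda\lesssim\mathcal D .
\end{equation}
Next, apply $f(r)=-\int_r^\infty f'(u)\,du$ to $f(r)=\phi(r)e^{i\tau r}$ at $r=|z-w|^2$. We obtain
\[
H(z,\tau,\lambda)=-\int_{1/4}^1\big(\phi'(u)+i\tau\phi(u)\big)\,G(z,u,\lambda)\,e^{i\tau u}\,du .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem in $u$,
\[
\int_{\RR}\frac{|H|^2}{1+\tau^2}\,d\tau\leqslant2\pi\int_{1/4}^1\big(\phi'(u)^2+\phi(u)^2\big)\,|G|^2\,du .
\]
Now integrate in $z$ and $\lambda$ and use \eqref{eq:G}.
\end{proof}

\begin{lem}\label{lem:S}
Write $(h,t)=q^{-1}\circ p$, and let
\[
S(\tau,\lambda)=\iint e^{i\lambda t}\,\widehat{A_h}\Big(\big(2\tau+\tfrac{i\lambda}2\big)h\Big)\,d\sigma(p)\,d\sigma(q).
\]
Then
\[
\int_{-1}^1\int_{\RR}\frac{|S(\tau,\lambda)|}{1+\tau^2}\,d\tau\,d\lambda\lesssim\mathcal D .
\]
\end{lem}

\begin{proof}
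Write $a(r)=\int_{\RR}b(y)e^{iyr}\,dy$, with $b$ a Schwartz function. We claim that
\begin{equation}\label{eq:SH}
S(\tau,\lambda)=\int_{\RR}b(y)\int_{\CC}H(z,\tau+y,\lambda)\,\overline{H(z,\tau-y,\lambda)}\,dz\,dy .
\end{equation}
Let $p=(w,s)$ and $q=(w',s')$, so that $h=w-w'$ and $t=s-s'-\frac12\im(w'\cdot\overline w)$. Put $u=|z-w|^2$ and $v=|z-w'|^2$. After integration in $y$, the right side of \eqref{eq:SH} is the integral against $d\sigma(p)\,d\sigma(q)$ of
\begin{equation}\label{eq:inner}
\int_{\CC}\phi(u)\,\phi(v)\,a(u+v)\,e^{i\tau(u-v)}\,e_\lambda(z,p)\,\overline{e_\lambda(z,q)}\,dz .
\end{equation}
Substitute $z=\zeta+\frac12(w+w')$. Then $u=|\zeta-\frac h2|^2$ and $v=|\zeta+\frac h2|^2$, and so
\[
\phi(u)\phi(v)a(u+v)=A_h(\zeta),\qquad u-v=-2\re(\zeta\cdot\overline h).
\]
Also $\im(z\cdot\overline h)=\im(\zeta\cdot\overline h)+\im(w'\cdot\overline w)$, which gives
\[
e_\lambda(z,p)\,\overline{e_\lambda(z,q)}=e^{i\lambda t}\,e^{-\frac{i\lambda}2\im(\zeta\cdot\overline h)}.
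\]
With $\eta=2\tau+\frac{i\lambda}2$ we have $2\tau\re(\zeta\cdot\overline h)+\frac\lambda2\im(\zeta\cdot\overline h)=\re(\zeta\cdot\overline{\eta h})$. Hence \eqref{eq:inner} equals $e^{i\lambda t}\widehat{A_h}(\eta h)$, and \eqref{eq:SH} is proved.

Now bound the product in \eqref{eq:SH} by the sum of the squared moduli of its two factors, and use
\[
\frac1{1+\tau^2}\leqslant\frac{2(1+y^2)}{1+(\tau\pm y)^2}.
\]
Since $(1+y^2)b(y)$ is integrable, the estimate follows from Lemma~\ref{lem:H}.
\end{proof}

\subsection{From plane waves to the kernel $K_\eps$}

Write $\psi=\widehat g$, with $g$ a Schwartz function, and let $g_\eps(\xi)=\eps^{2n}g(\eps\xi)$. Then
\begin{equation}\label{eq:g}
\widehat{g_\eps}(\zeta)=\psi(\zeta/\eps),
\qquad
|g_\eps(\xi)|\lesssim\min\big(\eps^{2n},\ \eps^{-1}|\xi|^{-2n-1}\big).
\end{equation}
For $|\lambda|\leqslant1$ and $|\xi|\geqslant1$, define $\tau=\tau(\xi,\lambda)>0$ by
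\begin{equation}\label{eq:tau}
4\tau^2+\tfrac14\lambda^2=|\xi|^2,\qquad\text{that is,}\qquad\big|2\tau+\tfrac{i\lambda}2\big|=|\xi| .
\end{equation}

\begin{lem}\label{lem:waves}
Uniformly for $h\in\CC$ and $|\lambda|\leqslant1$,
\[
\int_{|\xi|\geqslant1}g_\eps(\xi)\,\widehat{A_h}\Big(\big(2\tau(\xi,\lambda)+\tfrac{i\lambda}2\big)h\Big)\,d\xi=k_\eps(h)+O(\eps^{2n}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:tau}, the argument of $\widehat{A_h}$ has length $|h||\xi|$. If $|h|>\frac1{10}$, then $k_\eps(h)=0$, and the integrand is $O(\eps^{2n}|\xi|^{-2n-1})$ by Lemma~\ref{lem:A} and \eqref{eq:g}. This settles the first case.

If $|h|\leqslant\frac1{10}$, then $A_h$ is radial, and hence so is $\widehat{A_h}$. The integrand is therefore $g_\eps(\xi)\widehat{A_h}(|h|\xi)$. Extending the integral to $|\xi|<1$ changes it by $O(\eps^{2n})$, and
\[
\int_{\CC}g_\eps(\xi)\,\widehat{A_h}(|h|\xi)\,d\xi=\int_{\CC}A_h(\zeta)\,\widehat{g_\eps}(|h|\zeta)\,d\zeta=k_\eps(h).\qedhere
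\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:above}]
Take $(h,t)=q^{-1}\circ p$ in Lemma~\ref{lem:waves} and multiply by $(1-|\lambda|)e^{i\lambda t}$. Integrate over $|\lambda|\leqslant1$ and against $d\sigma(p)\,d\sigma(q)$. By \eqref{eq:K},
\[
\mathcal E=\int_{-1}^1(1-|\lambda|)\int_{|\xi|\geqslant1}g_\eps(\xi)\,S\big(\tau(\xi,\lambda),\lambda\big)\,d\xi\,d\lambda+O(\eps^{2n}N^2).
\]
For fixed $\lambda$, the number $\tau$ depends only on $r=|\xi|\geqslant1$, and \eqref{eq:tau} gives $0<dr/d\tau=4\tau/r\leqslant2$ and $1+\tau^2\leqslant2r^2$. Using \eqref{eq:g} and polar coordinates, we find
\[
\int_{|\xi|\geqslant1}|g_\eps(\xi)|\,|S(\tau,\lambda)|\,d\xi
\lesssim\frac1\eps\int_1^\infty|S(\tau,\lambda)|\,\frac{dr}{r^2}
\lesssim\frac1\eps\int_{\RR}\frac{|S(\tau,\lambda)|}{1+\tau^2}\,d\tau .
\]
By Lemma~\ref{lem:S}, the integral of the right side over $|\lambda|\leqslant1$ is $O(\eps^{-1}\mathcal D)$. This proves \eqref{eq:above} and completes the proof of Theorem~\ref{thm:main}.
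\end{proof}

\end{document}
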